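\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage, amsmath, amsthm, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\f}{\mathfrak}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\sff}{\mathsf f}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Sharp bounds for small $\mathfrak{sl}_2$-subalgebras of \\ semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

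This paper determines the best constant in the main theorem of Willenbring and
Zuckerman \cite{WZ}. Given an $\f{sl}_2$-subalgebra $\f k$ of a complex
semisimple Lie algebra $\f g$, write $d(\la)$ for the least dimension of a
nonzero $\f k$-submodule of the irreducible finite dimensional $\f g$-module
$L(\la)$. Put $b(\f k,\f g)=\sup_\la d(\la)$ and
$b(\f g)=\max_{\f k} b(\f k,\f g)$. We prove:

\begin{thm*}
Suppose that $\f g$ has no simple ideal of type $A_1$, and let
$\om_1,\dots,\om_r$ be its fundamental weights. In {\rm (B)--(D)}, suppose
also that $\f g$ is simple.
\begin{enumerate}
\item[(A)] For every $\f{sl}_2$-subalgebra $\f k$,
\[ b(\f k,\f g)=\max\{\,d(\om_i),\ d(2\om_i) \mid 1\le i\le r\,\}. \]
\item[(B)] For every $\f k$ and $\la$ we have $d(\la)\le 10$, unless $L(\la)$
is the natural module of a classical Lie algebra or its dual. The bound is
attained in type $E_7$.
\item[(C)] We have $b(\f k,\f g)\le5$, with exactly the following exceptions:
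\begin{itemize}
\item $\f g$ is classical, and the smallest $\f k$-summand of the natural module
has dimension $s\ge6$. Then $b(\f k,\f g)=s$.
\item $\f g=\f{so}_N$, $N\ge12$, and $\f k$ has Jordan type $(11,1^{N-11})$.
Then $b(\f k,\f g)=6$.
\item $\f k$ is principal in $G_2$, $F_4$ or $E_7$, or subregular in $E_7$.
Then $b(\f k,\f g)$ is $7$, $9$, $10$ or $6$ respectively.
\end{itemize}
\item[(D)] The values of $b(\f g)$ are
\[
\begin{array}{c|ccccccccc}
\f g & \f{sl}_n & \f{so}_{2n+1} & \f{sp}_{2n} & \f{so}_{2n} & G_2&F_4&E_6&E_7&E_8\\
 & n\ge3 & n\ge2 & n\ge3 & n\ge4 \\ \hline
b(\f g) & n & 2n+1 & 2n & n & 7&9&5&10&3
\end{array}
\]
\end{enumerate}
\end{thm*}

The theorem in \cite{WZ} says that $b(\f k,\f g)$ is finite, and the value is
found there for the principal subalgebra of $G_2$. (That paper uses a strict
inequality, so its best constant is ours plus one.) Lhou and Willenbring
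\cite{LW} proved that $b(\f{sl}_n)=n$, the maximum being attained by the
principal subalgebra. Webster \cite{Webster} characterized finiteness, for
general subgroups, by means of a moment map. The existence of invariants in
some multiple of every highest weight is studied in \cite{ST} and \cite{TS}.
Parts (B) and (D) answer the questions that close Section 4 of \cite{WZ}, which
ask for $b(\f g)$ and for a bound independent of $\f k$ and $\f g$: the natural
modules are the only obstruction to such a bound.

The proof in \cite{WZ} multiplies a $\f k$-type in $\bbC[G/U]$ by an invariant.
In Section \ref{sec_inv} we replace this product by a transvectant, and obtain
Theorem \ref{thm_step}, which reduces the problem to the fundamental weights.
Section \ref{sec_rep} analyzes the fundamental modules. The main theorem is
deduced in Section \ref{sec_proof} and illustrated in Section \ref{sec_G2}. The
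finite computations that the proofs require are recorded in Section
\ref{sec_tables}.

\section{Invariant theory.}\label{sec_inv}

Let $V_a$ be the irreducible $\f k$-module of dimension $a+1$; we call $a$ its
\emph{type}. For a $\f k$-module $M$, let $\ell(M)$ be the least type occurring
in $M$. Set $\ell(\la)=\ell(L(\la))=d(\la)-1$, and for a fundamental weight
$\om$ set
\[ c(\om)=\sup_{n\ge1}\ell(n\om). \]
Our reference for binary forms is \cite{GY}.

\subsection{Transvectants.}
Let $f,g$ be nonzero binary forms of orders $a,a'$ over a field $\mathbb F$ of
characteristic zero. Put
$\Theta=\partial_x\partial_{y'}-\partial_y\partial_{x'}$. The transvectant
$(f,g)_j$ is obtained from $\Theta^j\big(f(x,y)g(x',y')\big)$ by setting
$(x',y')=(x,y)$. It has order $a+a'-2j$. A form is \emph{null} if it has a root
over $\overline{\mathbb F}$ whose multiplicity exceeds half its order. The next
lemma is an application of classical apolarity.

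\begin{lemma}\label{lem_trans}
If $g$ is not null, then some nonzero $(f,g)_j$ has order at most $\max(a,a')$.
\end{lemma}
\begin{proof}
Let $m=\min(a,a')$. We may assume $m\ge1$. Put $k=\lceil m/2\rceil$, so that
$2k-1\le m$. If the lemma fails, then $(f,g)_j=0$ for all $j\ge k$. By the
Clebsch--Gordan decomposition, a bihomogeneous form $\Phi$ is zero if every
$\Theta^j\Phi$ vanishes on the diagonal. Hence
$\Theta^k\big(f(x,y)g(x',y')\big)=0$.

Differentiate this identity $a'-k$ times in $x',y'$. We find that
$p(\partial_y,-\partial_x)f=0$ for every $p$ in the span $D$ of the
$(a'-k)$-th partial derivatives of $g$. A common root of $D$ would be a root of
$g$ of multiplicity at least $a'-k+1>a'/2$. So $D$ contains two coprime forms
of order $k$. They generate an ideal containing all forms of order at least
$2k-1$. Thus all $a$-th partial derivatives of $f$ vanish, which is absurd.
\end{proof}

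\subsection{Covariants on $G/U$.}
Let $G$ be the simply connected group of $\f g$, and $U$ a maximal unipotent
subgroup. The algebra $R=\bbC[G/U]$ is graded by the dominant weights, with
$R_\la\cong L(\la)$, and it is factorial (see \cite[Sections 2 and 3.3]{WZ}).
Let $\mathbb F$ be its fraction field. A \emph{covariant} of weight $\la$ and
order $a$ is a nonzero $\f k$-invariant element of $R_\la\otimes\bbC[x,y]_a$.
One exists if and only if $V_a\subseteq L(\la)$. A nonzero transvectant of two
covariants is a covariant, and the weights add.

Since $SL_2$ is connected and has no nontrivial characters, the irreducible
factors of a covariant in $R[x,y]$ are covariants. The covariants of weight $0$
are constants. Gauss's lemma therefore gives two facts:
\begin{itemize}
\item a covariant of fundamental weight is irreducible;
\item a null covariant of order $a$ is divisible by $l^s$, where $l$ is a
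linear covariant and $s>a/2$.
\end{itemize}
In particular, a covariant of fundamental weight is null only if it is linear.

\begin{thm}\label{thm_step}
Let $\mu,\nu$ be dominant weights and $\om$ a fundamental weight.
\begin{enumerate}
\item If there is a non-null covariant of weight $\nu$ and order $a$, then
$\ell(\mu+\nu)\le\max(\ell(\mu),a)$.
\item If $\ell(\om)\ne1$, then $c(\om)=\ell(\om)$.
\item In all cases, $\ell(\mu+\om)\le\max(\ell(\mu),c(\om))$.
\end{enumerate}
Consequently $b(\f k,\f g)=1+\max_i c(\om_i)$.
\end{thm}
\begin{proof}
Part (1) is Lemma \ref{lem_trans}. It implies (2), and also (3) when
$\ell(\om)\neq1$. Now let $l$ be a linear covariant of weight $\om$, and let $f$
have weight $\mu$ and order $a=\ell(\mu)$. If $(f,l)_1\ne0$, then
$\ell(\mu+\om)<a$. Otherwise $f=ul^a$ with $u\in\mathbb F$. As $l$ is
irreducible, $u$ lies in $R$, and it is an invariant of weight $\mu-a\om$.
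Multiplication by $u$ shows that $\ell(\mu+\om)\le\ell((a+1)\om)$.
\end{proof}

\subsection{Linear covariants.}
For a fundamental weight we always have $\ell(2\om)\le\max(\ell(\om),2)$, by
Theorem \ref{thm_step}(2) or by squaring a linear covariant.

\begin{dfn}
A fundamental weight $\om$ is \emph{tame} if
$c(\om)=\max(\ell(\om),\ell(2\om))$.
\end{dfn}

This is automatic unless $\ell(\om)=1$.

\begin{prop}\label{prop_linear}
Let $\om$ be a fundamental weight with $\ell(\om)=1$.
\begin{enumerate}
\item If $c(\om)\le2$, then $\om$ is tame.
\item If $V_1\oplus V_a\subseteq L(\om)$, then $c(\om)\le (a+1)/2$.
\item If $V_1\oplus V_5\subseteq L(\om)$, $\f g$ is simple and simply laced, and
$\om$ belongs to an end node of the Dynkin diagram, then $c(\om)\le2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $l$ be a linear covariant of weight $\om$.

(1) This is clear if $\ell(2\om)$ is $0$ or $2$. Suppose that $l'$ is a linear
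covariant of weight $2\om$. It is not divisible by $l$, because
$\ell(\om)\ne0$. So $(l',l)_1$ is a nonzero invariant of weight $3\om$, and
multiplying by its powers gives $c(\om)=1$.

(2) The covariant $f$ belonging to $V_a$ is irreducible and not proportional to
$l$. Hence the resultant $(f,l^a)_a$ is nonzero, and so is $(f,l^s)_s$ for
every $s\le a$. Together with the powers of $l$, these covariants give
\begin{equation}\label{eq_min}
\ell(n\om)\le\min(n,\,a+1-n)\qquad(0\le n\le a+1).
\end{equation}
For larger $n$, multiply by powers of the resultant.

(3) By \eqref{eq_min} we need only bound $\ell(3\om)$. Let $q=(f,f)_4$. If
$(q,l)_1\ne0$, then $\ell(3\om)\le1$. Otherwise $q$ is a constant multiple of
$l^2$. Comparing leading coefficients gives a relation
$f_0f_4-4f_1f_3+3f_2^2=\gamma\, l_0^2$ with $\gamma\in\bbC$. So the kernel of
$S^2R_\om\to R_{2\om}$ contains a nonzero tensor of rank at most $6$. By Borel's
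fixed point theorem it contains a highest weight vector $Q$ of rank at most
$6$, say of weight $2\om-\beta$.

The image of $Q$, viewed as a map $R_\om^*\to R_\om$, is stable under the Borel
subgroup. It contains a vector of weight $\om-\beta$, since $Q$ has a nonzero
component in $v_\om\otimes R_\om$, where $v_\om$ is the highest weight vector.
Raising this vector to $v_\om$ by simple root vectors shows that $\beta$ has
height at most $5$. The support of $\beta$ is connected and contains the node
$i$ of $\om$. It has at least two nodes, because the weights $2\om$ and
$2\om-\alpha_i$ do not occur in the kernel.

If the support is a path, then $\om-\beta$ is a weight of the natural module of
a Levi factor of type $A$. So all coefficients of $\beta$ are $1$, and
$2\om-\beta$ fails to be dominant at the other end of the path. Otherwise the
support contains the branch node and its three neighbours. Dominance at a leaf
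other than $i$ forces some coefficient to be at least $2$. The bound on the
height then leaves only the highest root of $D_4$, for which dominance fails at
the branch node.
\end{proof}

\section{Representation theory.}\label{sec_rep}

\subsection{Notation.}
We fix a standard basis $\se,\sh,\sff$ of $\f k$ and number fundamental weights
as in \cite{Bourbaki}. For a $\f k$-module $M$, let $M^\flat$ be the sum of its
irreducible submodules of type at most $4$. Call $M$ \emph{good} if $M^\flat$ is
neither $0$ nor a single copy of $V_1$. By Theorem \ref{thm_step} and
Proposition \ref{prop_linear},
\begin{equation}\label{eq_good}
L(\om)\text{ is good}\implies \om\text{ is tame and }c(\om)\le4 .
\end{equation}
In an orthogonal module, $V_1$ has even multiplicity. The following is
immediate from the Clebsch--Gordan rule.

\begin{lemma}\label{lem_product}
If $M^\flat$ and $N^\flat$ are nonzero, so is $(M\otimes N)^\flat$. It equals
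$V_0$ only if $M^\flat=N^\flat=V_0$. It equals $V_1$ only if
$\{M^\flat,N^\flat\}=\{V_0,V_1\}$.
\end{lemma}

\subsection{Exterior powers.}\label{subsec_ext}
Recall Hermite reciprocity,
$\Lambda^kV_{m+k-1}\cong S^kV_m\cong S^mV_k$. The covariants of the binary cubic
are generated in (degree, order) $=(1,3)$, $(2,2)$, $(3,3)$, $(4,0)$. So
$S^3V_m$ has exactly one summand of type at most $3$, namely $V_0,V_3,V_2,V_3$
for $m\equiv0,1,2,3 \pmod 4$. Let $f$ be the generic form of order $m$. For even
$m$, $(f,f)_m$ is a nonzero invariant. For odd $m$, the quadratic $(f,f)_{m-1}$
is not null, as one sees at $f=x^m+y^m$.

For irreducible $E$, the numbers $\ell(\Lambda^kE)$ are computed in \cite{LW}.
We need a variant.

\begin{prop}\label{prop_ext}
Let $E$ be a $\f k$-module of dimension $N$, and $2\le k\le N-2$. Then
$\Lambda^kE$ contains $V_0$, $V_1\oplus V_1$, $V_2$ or $V_3$.
\end{prop}
\begin{proof}
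If $E$ is irreducible, then $\Lambda^kE\cong S^kV_m$ with $k,m\ge2$. For even
$m$, start in degree $0$ or $3$ and multiply by powers of $(f,f)_m$. The case of
even $k$ follows by reciprocity. If $k$ and $m$ are odd, start with the cubic
covariant of degree $3$ and take repeated Jacobians with $(f,f)_{m-1}$. These
are nonzero, since the Jacobian of a nonzero cubic with $xy$ is nonzero.

The class of modules containing one of the four listed modules is closed under
tensor products, and includes all modules of dimension $1$, $3$ or $4$. Let
$\mathcal I(E)$ be the set of $k$ for which $\Lambda^kE$ is in this class. Suppose
$E=E'\oplus E''$, with dimensions $1\le N'\le N''$. If $N''=2$, then $k=2$ and
$\Lambda^2E''=V_0$. Otherwise, by induction, $\mathcal I(E'')$ contains an
interval $[i,j]$ with $i<j$, $i\le2$ and $j\ge N''-2$. Also $\mathcal I(E')$
runs from $0$ to $N'$ in steps of at most $2$. Hence
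$\mathcal I(E)\supseteq\mathcal I(E')+\mathcal I(E'')\supseteq[2,N-2]$.
\end{proof}

\subsection{The symplectic case.}
Let $E$ be a $\f k$-module of dimension $2n$ with an invariant symplectic form
$\langle\,,\rangle$. The $k$-th fundamental module of $\f{sp}(E)$ is the span
$\Lambda_0^kE$ of the wedge products of bases of isotropic $k$-planes.

\begin{lemma}\label{lem_sp}
Let $E=V_{2n-1}$ and $2\le k\le n$. If $k$ is even, then $\Lambda^k_0E$ contains
$V_4$. If $k$ is odd and $(n,k)\ne(5,5)$, it contains $V_3$. Finally,
$(\Lambda_0^5V_9)^\flat=V_1$ and $V_5\subseteq\Lambda_0^5V_9$.
\end{lemma}
\begin{proof}
To show that $V_a\subseteq\Lambda^k_0E$, it suffices to find an element of the
$V_a$-isotypic part of $\Lambda^kE^*$ that is nonzero on some isotropic
$k$-plane.

Let $v_m\in E$ be a nonzero vector of weight $m$. A \emph{word} places signs in
some of the positions $1,\dots,n$. The letter $\pm$ in position $i$ stands for
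$v_{\pm(2i-1)}$. The letters of a word span an isotropic subspace.

The copy of $V_4$ in $\mathcal U(\f k)$ generated by $\se^2$ has a weight basis
\[ Q_4=\sff^2,\quad Q_2=\sh\sff+\sff\sh,\quad Q_0,\quad
Q_{-2}=\sh\se+\se\sh,\quad Q_{-4}=\se^2 . \]
The $2$-forms $B_\mu(v,w)=\langle Q_\mu v,w\rangle$ span a copy of $V_4$, and
$B_\mu(v_m,v_{m'})=0$ unless $m+m'=\mu$. Join two letters by an \emph{edge of
weight $\mu$} if $B_\mu$ is nonzero on them. A plus in position $i$ and a minus
in position $i'$ are joined exactly when $|i-i'|\le2$, and the weight is
$2(i-i')$. The only other possible edge joins equal signs in positions $1$ and
$2$. In particular $B_0$ vanishes on words. The value of $\prod B_\mu^{r_\mu}$
on a word is $\prod r_\mu!$ times a signed sum over the perfect matchings that
have $r_\mu$ edges of weight $\mu$.

The $B_\mu$ commute, and up to scalars they are the coefficients of a binary
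quartic $B$. Its quadratic invariant is a multiple of
$I=B_0^2+\alpha B_2B_{-2}+\beta B_4B_{-4}$, where $\alpha\beta\ne0$.

\medskip\noindent\emph{Even $k$.}
Write $k=4t+2\eps$ with $\eps\in\{1,2\}$. On words, $I^tB_2^\eps$ agrees up to a
nonzero scalar with a coefficient of the quartic $I^tB$ or $I^t(B,B)_2$. If
$t=0$, it is nonzero on $(-+)^\eps$. If $t\ge1$, consider the two words
\[ (+-)^t(-+)^{t+\eps},\qquad (-+)^{t+\eps}(+-)^t, \]
both starting in position $1$. Each has exactly two perfect matchings. They
differ only in positions $2s-1,\dots,2s+2$, where $s=t$ for the first word and
$s=t+\eps$ for the second. There one matching has edges of weights $\pm2$, and
the other has edges of weights $\pm4$. We have
\[ Q_{-2}v_{4s-3}=(8s-4)\se v_{4s-3},\quad Q_2v_{4s+3}=(8s+4)\sff v_{4s+3},\quad
\sff\se v_{4s-1}=(n^2-4s^2)v_{4s-1}. \]
So the contribution of the second matching to $I^tB_2^\eps$, divided by that of
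the first, has absolute value
\[ \frac{|\beta/\alpha|}{t+\eps}\cdot\frac{n^2-4s^2}{64s^2-16}. \]
This is strictly decreasing in $s$. Hence the contributions cannot cancel for
both words.

\medskip\noindent\emph{Odd $k$.}
The case $k=3$ follows from $\Lambda_0^3E\oplus E\cong S^3V_{2n-3}$. The nine
cases with $k\in\{5,7,9\}$ and $n\le k+2$ are in Section \ref{sec_tables}. In
the remaining cases, write $k=4t+3+2\eps\ge5$ with $\eps\in\{0,1\}$. Then
$t\ge2$ or $n\ge k+3$.

Identify $\Lambda^3E^*$ with the alternating polynomials in $z_1,z_2,z_3$ of
degree at most $2n-1$ in each variable, with $z^{(2n-1+m)/2}$ dual to $v_m$ up
to a scalar. Let $\delta=\prod_{i<j}(z_i-z_j)$, and put
\[
C=\begin{cases}
\delta^{n-1}\prod_i(x-z_i), & n\text{ even},\\[2pt]
\delta^{n-2}\prod_{\rm cyclic}\big((z_1-z_2)(x-z_3)+(z_1-z_3)(x-z_2)\big),& n\text{ odd}.
\end{cases}
\]
This is a bracket polynomial of degree $2n-1$ in each $z_i$ and $3$ in $x$. So
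the coefficients $C_{3-2i}$ of $x^i$ span a copy of $V_3$, and $C_\mu$ vanishes
on triples whose total weight is not $\mu$. Contraction $\iota$ with $v_{2n-1}$
extracts the coefficient of $z_1^{2n-1}$. With $D=z_2-z_3$ we find, up to
nonzero scalars,
\[
\begin{array}{llll}
n\text{ even:}& \iota C_{-3}=0, & \iota C_{-1}=D^{n-1}, & \iota C_3=z_2z_3D^{n-1};\\[2pt]
n\text{ odd:}& \iota C_{-3}=D^{n-2}, & \iota C_1=2z_2z_3D^{n-2}-D^n.
\end{array}
\]
The middle coefficients of the four nonzero polynomials do not vanish. (In the
last one, the two terms contribute with the same sign.)

Put $a=\lceil n/2\rceil-1+\eps$. Let $\tau$ be the triple with minuses in
positions $a,a+1$ and a plus in position $n$. Its weight is $\mu=2n-1-4a$. For
$\eps=0,1$ this equals $3,-1$ if $n$ is even, and $1,-3$ if $n$ is odd. Thus
$C_\mu(\tau)\ne0$, and if $\eps=1$ then $\iota C_{\mu'}=0$ for all $\mu'<\mu$.

Set $u=(+-)$ and $\nu=-2$ if $n$ is even. Set $u=(-+)$ and $\nu=2$ if $n$ is
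odd. Let $\bar u$ be the reverse of $u$. If $\eps=0$, let $\Phi=I^tC_\mu$. If
$\eps=1$, let $\Phi$ be the coefficient of weight $\mu+\nu$ in the cubic
$I^t(C,B)_2$. The Clebsch--Gordan coefficient of $C_\mu B_\nu$ in it is nonzero,
because one of $\mu$, $\mu+\nu$ is the extreme weight $-3$.

Extend $\tau$ to a word with $k$ letters by adding a lower part, which starts in
position $1$, and an upper part:
\[
\begin{array}{l|l|l}
 & \text{lower part} & \text{upper part}\\ \hline
t\ge2 & u^{t-2+\eps}({+}{+}{-}{-}) & \bar u^{\,t-2}({-}{-}{+}{+}),\text{ ending in position }n-1\\
t\le1 & u^{t+\eps} & \bar u^{\,t},\text{ starting in position }a+2.
\end{array}
\]
The inequality $n\ge k$ in the first row, and $n\ge k+3$ in the second, ensures
the following. The lower part lies below $a$, and the upper part lies strictly
between $a+1$ and $n$. Every minus is in a position at most $n-3$. Every plus of
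the lower part is in a position at most $a-3$.

Consider a nonzero term in the value of $\Phi$ on this word. The letter in
position $n$ lies on no edge, so it is an argument of $C$. For reasons of
weight, the other two arguments are minuses. The remaining letters include
equally many pluses and minuses, and no edge joins two minuses. So they are
matched in pairs of opposite sign. The pluses of the lower part can be matched
only within that part, and they use up its minuses. The two minuses given to
$C$ therefore lie in positions at least $a$. Hence the triple has weight at most
$\mu$, with equality only for $\tau$. By our choice of $\Phi$, the triple is
$\tau$.

Each of the two parts has a unique perfect matching. Together they give the
monomial $B_\nu^\eps(B_2B_{-2})^{t-2}(B_4B_{-4})^2$ in the first row, and
$B_\nu^\eps(B_2B_{-2})^t$ in the second. Its product with $C_\mu$ has a nonzero
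coefficient in $\Phi$. So the value of $\Phi$ consists of a single nonzero term.
\end{proof}

\begin{prop}\label{prop_sp}
Let $E$ be any symplectic $\f k$-module of dimension $2n$, and $2\le k\le n$.
Then $(\Lambda_0^kE)^\flat$ is neither $0$ nor $V_0$, and $\Lambda^k_0E$ is good
unless $(E,k)=(V_9,5)$.
\end{prop}
\begin{proof}
Suppose that $E$ is orthogonally indecomposable. Then either Lemma \ref{lem_sp}
applies, or $E=F\oplus F^*$ with $F=V_{n-1}$ isotropic and $n$ odd. In the
latter case $\Lambda^k_0E\supseteq\Lambda^kF\oplus\Lambda^kF^*$. By Proposition
\ref{prop_ext}, this suffices unless $k=n-1\ge6$. For that $k$, the module
$\Lambda_0^kE$ contains the Cartan product of the $\f{gl}(F)$-modules
$\Lambda^2F$ and $\Lambda^{n-3}F^*$, and also its dual. These are distinct, and
each has a type at most $2$, by Proposition \ref{prop_ext} and Theorem
\ref{thm_step} for $\f{sl}(F)$.

Now let $E=E'\perp E''$, with dimensions $2n'\le2n''$. Then
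$\Lambda_0^kE\supseteq\Lambda_0^iE'\otimes\Lambda_0^jE''$ whenever $i+j=k$. If
$k\le n''$ and $(E'',k)\ne(V_9,5)$, take $i=0$ and use induction. If
$(E'',k)=(V_9,5)$, take $(i,j)=(1,4)$ when $n'=1$, and $(2,3)$ otherwise. If
$k>n''$, take $(k-n'',n'')$, but replace $(1,n'')$ by $(2,n''-1)$ when $n'\ge3$.
In these last two cases $i,j\ge1$, and an exponent $1$ occurs only on a summand
of dimension at most $4$. By induction, neither factor has $\flat$-part $0$ or
$V_0$. Now apply Lemma \ref{lem_product}.
\end{proof}

\subsection{Spin modules.}
Let $\Sigma_n$ be the spin module of $\f{so}(V_{2n})$, with $\Sigma_0=V_0$. Its
character on $\f k$ is $\prod_{i=1}^n(q^i+q^{-i})$. We estimate a Fourier
integral, a method that Odlyzko and Richmond \cite{OR} used to prove the
unimodality of this product.

\begin{lemma}\label{lem_spin}
The module $\Sigma_n$ is good for $n\neq1,5,10$. We have $\Sigma_1=V_1$,
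$\ell(\Sigma_5)=5$, $\Sigma_{10}^\flat=V_1$ and $V_5\subseteq\Sigma_{10}$. If
$n\ge1$ and $V_0\subseteq\Sigma_n$, then $V_6\subseteq\Sigma_n$.
\end{lemma}
\begin{proof}
We have $\Sigma_2=V_3$ and $\Sigma_3=V_0\oplus V_6$. For $n\ge4$, $\f k$ is a
maximal subalgebra of $\f{so}_{2n+1}$ \cite{Dynkin-max}. So an invariant vector
gives an embedding of $\f{so}_{2n+1}/\f k\supseteq V_6$ in $\Sigma_n$. This
proves the last assertion. For $n\le30$ the others follow from Section
\ref{sec_tables}.

Let $n\ge31$. Put $p(\theta)=\prod_{i=1}^n\cos i\theta$ and
$\sigma^2=\sum_{i=1}^n i^2$. Choose $s\in\{3,4\}$ with the parity of $n(n+1)/2$.
Weyl's integration formula gives
\[ \dim\Hom_{\f k}(V_1^{\otimes s},\Sigma_n)=\frac{2^{n+s+2}}{\pi}J,\qquad
J=\int_0^{\pi/2}p(\theta)\cos^s\theta\,\sin^2\theta\,d\theta . \]
It suffices to show that this dimension exceeds $2$.

The integrand is nonnegative on $[0,\pi/(2n)]$. We have $3/\sigma<1/n$, and
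$\cos x\ge e^{-0.62x^2}$ on $[0,1]$. So this interval contributes at least
\[ 0.99\,\sigma^{-3}\int_0^3x^2e^{-0.62x^2}dx>0.88\,\sigma^{-3}. \]

For $-1<w\le3$ we have $\log(1+w)\le w-w^2/6$. Taking $w=1+2\cos2x$ gives
$\log|2\cos x|\le\frac14+\frac23\cos2x-\frac16\cos4x$. Hence
$|p(\theta)|\le e^{-0.443n+\psi(\theta)}$, where
\[ \psi(\theta)=\tfrac23D_n(\theta)-\tfrac16D_n(2\theta),\qquad
D_n(\theta)=\sum_{i=1}^n\cos2i\theta=\frac{\sin(2n+1)\theta}{2\sin\theta}-\frac12 . \]
In particular
$\psi(\theta)\le-\frac14+\frac1{3\sin\theta}+\frac1{12\sin2\theta}$. We bound
the integral of $e^{\psi}\cos^3\theta\sin^2\theta$ on three intervals.
\begin{itemize}
\item On $[\pi/(2n),0.19]$ we have $\psi\le-\frac14+0.38/\theta$, and
$\theta^4e^{0.38/\theta}$ is largest at the left endpoint. The integral is at
most $0.78\,(\pi/(2n))^3e^{0.242n}$.
\item On $[0.19,\pi/2-0.19]$ we have
$e^{1/(3\sin\theta)}\sin\theta\le e^{1/3}$ and $1/(12\sin2\theta)\le0.225$. As
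$\int_0^{\pi/2}\cos^3\theta\sin\theta\,d\theta=\frac14$, the integral is at
most $0.35$.
\item On $[\pi/2-0.19,\pi/2]$ the bound $|D_n(2\theta)|\le n$ gives
$\psi\le0.007+n/6$. The integral is at most $0.00033\,e^{n/6}$.
\end{itemize}
Multiply these three bounds by $\sigma^3e^{-0.443n}$. Each product decreases
for $n\ge31$, since the logarithmic derivative of $\sigma^3$ is less than
$4.5/n$. At $n=31$ their sum is less than $0.7$. So $J>0.18\,\sigma^{-3}$, and
the dimension exceeds $2$.
\end{proof}

\begin{prop}\label{prop_spin}
Let $\f k\subseteq\f{so}(E)$ with $\dim E\ge5$, and let $\om$ be a spin or
half-spin weight. Then $\om$ is tame. If $E$ is the sum of $V_{10}$ and a
trivial module (possibly zero), then $c(\om)=5$. Otherwise $c(\om)\le4$.
\end{prop}
\begin{proof}
For $\f{so}_{2m-1}$, the module $L(n\om)$ is the restriction of the
corresponding module of $\f{so}_{2m}$. So we may add a trivial summand and
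assume that $\dim E$ is even. Write
\[ E=(F\oplus F^*)\perp V_{2a_1}\perp\dots\perp V_{2a_p}, \]
where $F$ is isotropic and has only odd types, and $p$ is even. If $p=0$, then
$\dim F$ is even and at least $4$. The module $L(\om)$ contains $\Lambda^0F$ or
$\Lambda^3F$, and is good. If $p>0$, then $L(\om)$ is the sum of $2^{p/2-1}$
copies of
\[ \Lambda F\otimes\Sigma_{a_1}\otimes\dots\otimes\Sigma_{a_p}. \]
Every factor other than $\Sigma_5$ has nonzero $\flat$-part. Every nontrivial
factor contains some $V_j$ with $1\le j\le6$. For $\Sigma_a$ this is Lemma
\ref{lem_spin}, and if $F\ne0$ then $V_1\subseteq F$ or
$V_4\subseteq\Lambda^2F$. For such $j$, the product $V_5\otimes V_j$ contains
$V_3$ or $V_4$.

If $\Sigma_5$ occurs once and all other factors are trivial, we are in the
stated exceptional case. If it occurs together with a second nontrivial factor,
absorb the copies of $\Sigma_5$ into that factor one at a time. The result
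contains $V_3$ or $V_4$, so $L(\om)$ is good by Lemma \ref{lem_product}.

Suppose that $\Sigma_5$ does not occur and that $L(\om)$ is not good. By Lemma
\ref{lem_product}, $F=0$ and $L(\om)=\Sigma_a\otimes\Sigma_{a'}$, with
$a\in\{1,10\}$ and $\Sigma_{a'}^\flat=V_0$. If $a=1$, then $a'\ge1$, and so
$V_6\subseteq\Sigma_{a'}$. For either value of $a$ we get
$V_1\oplus V_5\subseteq L(\om)$, and Proposition \ref{prop_linear} applies.
\end{proof}

\subsection{The exceptional Lie algebras.}
We use two facts from the tables of Jordan blocks in \cite{Lawther} and
\cite{Stewart}, in characteristic zero.
\begin{enumerate}
\item[(T1)] The modules of dimension $7,26,27,56$ for $G_2,F_4,E_6,E_7$ are
good, except for the following classes, listed with their block sizes:
\begin{gather*}
G_2:(7),\qquad F_4:(17,9),\qquad E_7:(28,18,10),\\
E_7(a_1):(22,16,12,6),\qquad E_7(a_3):(16,12,10,10,6,2).
\end{gather*}
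The class $E_6(a_1)$ in $E_6$ has block sizes $(13,9,5)$.
\item[(T2)] For every $\f k\subseteq E_8$, the adjoint module has a
$\f k$-submodule $M$ with only even types and with $7\le\dim M\le15$.
\end{enumerate}
The tensor product decompositions quoted below can be found in \cite{Slansky}.

Normalize the invariant form on $\f g$ so that long roots have square length
$2$. Then $(\sh,\sh)=2j$, where the positive integer $j$ is the Dynkin index of
$\f k$. Let $\Omega=\sum X_a\otimes X^a$, the sum being over dual bases of
$\f g$. On $L(\nu)\subseteq L(\la)\otimes L(\mu)$ it acts by
$\frac12(\chi_\nu-\chi_\la-\chi_\mu)$, where $\chi_\nu=(\nu,\nu+2\rho)$. Let $P$
be the orthogonal projection of $\f g$ onto $\f k$. Since
$[\f k^\perp,\f k]\subseteq\f k^\perp$, for any $\f g$-module $V$ we have
\begin{equation}\label{eq_compress}
(P\otimes1)\,\Omega=j^{-1}\Omega_{\f k}\quad\text{on }\f k\otimes V .
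\end{equation}
Here $\Omega_{\f k}$ acts on the summands $V_{a+2}$ and $V_{a-2}$ of
$\f k\otimes V_a$ by $a$ and $-a-2$ respectively.

\begin{lemma}\label{lem_borel}
Let $M$ be a $\f k$-submodule of a $\f g$-module $V$. In each of the following
cases, the indicated $\Lambda^kM$ embed in the indicated $L(\om)$ as
$\f k$-modules.
\[
\begin{array}{c|c|c|l|l}
\f g & V & \dim M & k & \om\\ \hline
F_4 & \f g & 3 & 1,2 & \om_1,\om_2\\
E_6 & \f g & 3 & 1,2 & \om_2,\om_4\\
E_7 & \f g & 3 & 1,2,3 & \om_1,\om_3,\om_4\\
E_8 & \f g & \le15 & 1,2,3,4,5 & \om_8,\om_7,\om_6,\om_5,\om_4\\
E_8 & L(\om_1) & 5 & 2 & \om_3
\end{array}
\]
\end{lemma}
\begin{proof}
In each case $\om$ is the sum of the $k$ highest weights of $V$. Let
$\phi:\Lambda^kV\to L(\om)$ be the projection. The subspaces $M$ of a given
dimension for which $\phi$ is not injective on $\Lambda^kM$ form a closed
$G$-stable subset of a Grassmannian. By Borel's fixed point theorem, it suffices
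to show that $\Lambda^kM\subseteq L(\om)$ for every Borel-stable subspace $M$ of
that dimension.

If $V=\f g$, then $\dim M\le h/2$, where $h$ is the Coxeter number. So $M$ is
spanned by root vectors of height at least $h/2$, and it is abelian. By
\cite{Kostant}, the top exterior powers of the $k$-dimensional abelian subspaces
span a multiplicity free submodule of $\Lambda^k\f g$, whose highest weight
vectors come from the $k$-dimensional abelian ideals of the Borel subalgebra.
For the listed $k$ there is only one such ideal, so this submodule is $L(\om)$.

In the last row, $M$ is the natural module of the Levi factor of type $A_4$ on
the nodes $1,3,4,2$ or $1,3,4,5$. Then $\Lambda^2M$ is irreducible under that
factor and contains the highest weight vector of $L(\om_3)$.
\end{proof}

\begin{prop}\label{prop_exc}
Let $\f g$ be $G_2$, $F_4$, $E_6$ or $E_7$. Every fundamental weight $\om$ is
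tame. Moreover $c(\om)\le4$, except for the modules in {\rm (T1)} with $\f k$ of
class $G_2$, $F_4$, $E_7$ or $E_7(a_1)$, where $c(\om)$ is $6$, $8$, $9$ or $5$.
\end{prop}
\begin{proof}
For the modules in (T1), use \eqref{eq_good} and Theorem \ref{thm_step}(2); for
the class $E_7(a_3)$, use Proposition \ref{prop_linear}. The adjoint modules are
good. So are the modules in the first three rows of Lemma \ref{lem_borel}, as we
see by taking $M=\f k$. For $E_6$, the modules $L(\om_3)$ and $L(\om_5)$ are the
exterior squares of the $27$-dimensional modules. For $E_7$, $L(\om_6)$ and
$L(\om_5)$ are $\Lambda_0^2$ and $\Lambda_0^3$ of the $56$-dimensional module.
These four are good by Propositions \ref{prop_ext} and \ref{prop_sp}.

There remain $W=L(\om_3)$ for $F_4$ and $W=L(\om_2)$ for $E_7$. With $V$ of
dimension $26$ or $56$, we have $\f g\otimes V=Y\oplus W\oplus V$. Here $Y$ is
the Cartan product, on which $\Omega=1$. Let $a=\ell(V)$. The trace of $\sh^2$
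on $V$ is $12j$ or $24j$, and it is at least $\frac13a(a+2)\dim V$. Hence $j>a$.

The summands $V_{a\pm2}$ of $\f k\otimes V_a$ are killed by the action map
$\f g\otimes V\to V$. By \eqref{eq_compress} they do not lie in $Y$. So $W$
contains $V_{a+2}$, and also $V_{a-2}$ if $a\ge2$. If $a\le5$ and $a\ne3$, then
$W$ is good. If $a=3$, then $V_1\oplus V_5\subseteq W$. For $F_4$ this makes the
orthogonal module $W$ good. For $E_7$, either $W$ is good or Proposition
\ref{prop_linear}(3) applies.

By (T1), $a>5$ only if $\f k$ is principal. For $F_4$ we have
$\Lambda^2V=\f g\oplus W$. The type $V_2$ occurs twice in
$\Lambda^2(V_{16}\oplus V_8)$ and once in $\f g$, so $W$ is good. For $E_7$,
Section \ref{sec_tables} gives $V_1\oplus V_5\subseteq W$, and Proposition
\ref{prop_linear}(3) applies again.
\end{proof}

\begin{prop}\label{prop_E8}
Every fundamental module of $E_8$ contains $V_0$ or $V_2$.
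\end{prop}
\begin{proof}
If $j=1$, then $\f k$ is a root subalgebra \cite{Dynkin-ss}. Every fundamental
weight is orthogonal to some root, and all roots are conjugate. So some extreme
weight vector is invariant. Assume now that $j>1$. Lemma \ref{lem_borel} with
$M=\f k$ settles $\om_8,\om_7,\om_6$. With $M$ as in (T2), that lemma and
Proposition \ref{prop_ext} settle $\om_5$ and $\om_4$.

For the other weights, pass to compatible compact real forms of $\f k$ and
$\f g$, with the positive definite inner product. Write $A_y=\ad y$. Identify
$S^2\f g=L(2\om_8)\oplus L(\om_1)\oplus L(0)$ with the symmetric operators on
$\f g$, and use the Hilbert--Schmidt norm on operators. Then
$\Omega w=\sum_yA_ywA_y$, summed over an orthonormal basis of $\f g$. Its
eigenvalues on the three summands are $2,-12,-60$. Also $\sum_yA_y^2=-60$.

The summand $V_4\subseteq S^2\f k$ is traceless. By \eqref{eq_compress} it does
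not lie in $L(2\om_8)$, since $j>1$. So $V_4\subseteq L(\om_1)$, and Lemma
\ref{lem_borel} gives $V_2\subseteq\Lambda^2V_4\subseteq L(\om_3)$.

Let $Z=-\sum_xA_x^2$, summed over an orthonormal basis of $\f k$. It acts on
$V_a\subseteq\f g$ by $a(a+2)/(2j)$, and $\Omega P=-Z$. Hence
\[ u=(2-\Omega)\big(P-\tfrac3{248}\big)=2P+Z-\tfrac34 \]
is a $\f k$-invariant in $L(\om_1)$. Put $\eps=4/j$. On $\f k$ the operator $u$
is the scalar $\kappa=\eps+\frac54$. So $u\ne0$, which settles $\om_1$. Moreover
$\|u\|^2=14\tr(Pu)=42\kappa$.

To treat $\om_2$ we need some traces. The Weyl group has no basic invariants of
degree $4$ or $6$. Evaluating at a coroot, we find that the traces of
$\sh^2,\sh^4,\sh^6$ on $\f g$ are $60(2j)$, $36(2j)^2$, $30(2j)^3$. With
$z=a(a+2)$, the mean eigenvalues of these operators on $V_a$ are $z/3$,
$z(3z-4)/15$ and $z(3z^2-12z+16)/21$. It follows that
\[ \tr Z=180,\quad \tr Z^2=180+30\eps,\quad \tr Z^3=210+90\eps,\quad
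\tr(Zu^2)=\kappa(12\eps+33). \]

Take a unit vector $x\in\f k$, and consider $t=x\otimes u$ in
\[ \f g\otimes L(\om_1)=L(\om_1+\om_8)\oplus L(\om_2)\oplus L(\om_7)\oplus
L(\om_1)\oplus L(\om_8). \]
The eigenvalues of $\Omega$ are $2,-6,-18,-30,-48$. Let $t_i$ be the component
of $t$ in $L(\om_i)$. As $u$ is invariant, $t_1=0$, and
$(\Omega t,t)=0$ by \eqref{eq_compress}. Therefore
\begin{equation}\label{eq_norms}
84\kappa=((2-\Omega)t,t)=8\|t_2\|^2+20\|t_7\|^2+50\|t_8\|^2 .
\end{equation}
By Schur's lemma, an equivariant map $\phi$ onto $L(\om_i)$ satisfies
$\|\phi t\|^2=\|\phi\|^2\|t_i\|^2/\dim L(\om_i)$. The map
$y\otimes w\mapsto wy$ has square norm $\dim L(\om_1)=3875$. So
\[ \|t_8\|^2=\tfrac{248}{3875}\kappa^2=\tfrac8{125}\kappa^2 . \]
From $\Omega w=-12w$ we get $(A_yw+wA_y,A_{y'})=24(wy,y')$ and
$\sum_y\|A_yw+wA_y\|^2=144\|w\|^2$. Hence
$\phi(y\otimes w)=A_yw+wA_y-\frac25A_{wy}$ takes values in the orthogonal
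complement $L(\om_7)$ of $\ad\f g$ in $\Lambda^2\f g$, and
\[ \|\phi(y\otimes w)\|^2=\|A_yw+wA_y\|^2-\tfrac{48}5\|wy\|^2,\qquad
\frac{\|\phi\|^2}{\dim L(\om_7)}=\frac{(144-\frac{48}5)\,3875}{30380}=\frac{120}7 . \]
Since $u$ commutes with $A_x$, this gives
\[ \|t_7\|^2=\tfrac7{120}\Big(\tfrac43\tr(Zu^2)-\tfrac{48}5\kappa^2\Big)
=\tfrac{28}{75}\kappa(\eps+5). \]
Substituting in \eqref{eq_norms}, we obtain $\|t_2\|^2=\frac43\kappa(4-\eps)$,
which is positive because $j>1$. So $\f k\otimes u\cong V_2$ embeds in
$L(\om_2)$.
\end{proof}

\section{A proof of the main theorem}\label{sec_proof}

When $\f g$ is classical, $E=L(\om_1)$ denotes its natural module.

\begin{proof}[Proof of {\rm (A)}]
By Theorem \ref{thm_step}, $b(\f k,\f g)=1+\max_ic(\om_i)$. The number
$c(\om_i)$ depends only on the projection of $\f k$ to the corresponding simple
ideal, and it vanishes if this projection is zero. So we may assume that $\f g$
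is simple.

We check that the natural modules give tame weights. Suppose $\ell(E)=1$. If
$\f g$ is orthogonal, then $E$ is good. Otherwise $\bigoplus_nR_{n\om_1}$ is the
symmetric algebra of $E$, and $E\supseteq V_1\oplus V_a$ for some $a\ge1$. By
Section \ref{subsec_ext}, $S^2V_a$ provides a non-null covariant of weight
$2\om_1$ and order $0$ or $2$. Thus $c(\om_1)\le2$, and $\om_1$ is tame. The
same holds for $E^*$.

By Section \ref{sec_rep}, every other fundamental weight is tame, with the
possible exception of $\om_5$ for the principal subalgebra of $\f{sp}_{10}$.
There Lemma \ref{lem_sp} and Proposition \ref{prop_linear}(2) give
$c(\om_5)\le3<\ell(\om_1)$. So this weight does not affect the maximum.
\end{proof}

\begin{proof}[Proof of {\rm (C)} and {\rm (D)}]
Part (C) follows from the preceding proof, from \eqref{eq_good}, and from
Propositions \ref{prop_ext}, \ref{prop_sp}, \ref{prop_spin}, \ref{prop_exc} and
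\ref{prop_E8}.

For $\f{sl}_n$, $\f{so}_{2n+1}$ and $\f{sp}_{2n}$, the principal subalgebra acts
irreducibly on $E$. For $\f{so}_{2n}$ there are always at least two Jordan
blocks, and the Jordan type $(n,n)$ occurs. The class $E_6(a_1)$ gives
$b(E_6)\ge5$. Together with (C), these remarks prove (D) for all algebras other
than $\f{sl}_3$, $\f{sl}_4$, $\f{so}_8$ and $E_8$.

For $\f{sl}_3$ and $\f{sl}_4$, use (A), Proposition \ref{prop_ext} and the
inequality $d(2\om_i)\le\max(d(\om_i),3)$. For $\f{so}_8$, triality shows that
each $8$-dimensional module has $d\le4$, and the adjoint module has $d\le3$. For
$E_8$, Proposition \ref{prop_E8} gives $b(E_8)\le3$. Equality holds because the
principal subalgebra has zero centralizer.
\end{proof}

\begin{proof}[Proof of {\rm (B)}]
The value $10$ is attained by (T1). By (C), we may assume that $\f g$ is
classical and that every $\f k$-summand of $E$ has dimension at least $11$. Fix
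a summand $V_a$.

The module $S^2V_a$ contains $V_2$ or $V_4$, and hence so does $L(2\om_1)$. The
corresponding covariant is not null, since there is no linear covariant of
weight $\om_1$. By Theorem \ref{thm_step}, the condition $\ell(\la)\le9$ is
preserved when we add $2\om_1$, its dual, or any fundamental weight other than
those of $E$ and $E^*$. Up to duality, it therefore suffices to treat $3\om_1$,
the weights $\om_1+\om_k$ with $k\ge2$, and, in type $A$, the weight
$2\om_1+\om_r$.

Each of $L(3\om_1)$ and $L(2\om_1+\om_r)$ contains $S^3E$ as a $\f k$-module,
apart from at most one copy of $E$. So each contains the summand of $S^3V_a$ of
type at most $3$. In type $A$, $L(\om_1+\om_r)$ is the adjoint module. The
module $L(\om_1+\om_2)$ is the Schur power $S^{(2,1)}E$, again apart from at
most one copy of $E$. One of $V_2,V_3$ occurs at least three times in
$V_a^{\otimes3}$, but at most once in each of $S^3V_a$ and $\Lambda^3V_a$. So it
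occurs in $S^{(2,1)}V_a$.

For the remaining weights, let $\mathcal B=(S^2E^*)^\flat$. We claim that some
$\beta\in\mathcal B$ is nondegenerate on a maximal isotropic subspace. (In type
$A$, all subspaces count as isotropic.)
\begin{itemize}
\item In type $A$, take the invariant form $\langle v,w\rangle$ on each summand
of odd dimension, and $\langle\sh v,w\rangle$ on each summand of even dimension.
\item In type $C$, take $\beta(v,w)=\langle\sh v,w\rangle$. Split $E$ into
orthogonal planes with bases $v_m,v_{-m}$ of opposite weights. Pair each plane
of weight zero with a different plane of nonzero weight, and take the graph of
an anti-symplectic isomorphism between the two. In each remaining plane take the
line through $v_m+v_{-m}$. The sum of these subspaces is Lagrangian, and $\beta$
is nondegenerate on it.
\item In types $B$ and $D$, take $\beta(v,w)=\langle\sh^2v,w\rangle$. Choose an
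orthonormal eigenbasis $u_1,\dots,u_N$ for $\sh^2$, with nondecreasing
eigenvalues, such that each $\sh u_i$ is a multiple of a basis vector. Every
eigenvalue has multiplicity at most $2N/11$, which is less than
$n=\lfloor N/2\rfloor$. So $\beta$ is nondegenerate on the span $\Pi_0$ of the
vectors $u_i\pm\sqrt{-1}\,u_{i+n}$ $(1\le i\le n)$, for any choice of signs.
\end{itemize}

Suppose that $L(\om_k)\subseteq\Lambda^kE$, where $k\ge3$. By the claim, $\beta$
is nondegenerate on a general isotropic $k$-plane $\Pi$. Let $\pi$ span
$\Lambda^k\Pi$. For $v\in\Pi$, the tensor $v\otimes\pi$ lies in
$L(\om_1+\om_k)$. Consider the $\f k$-map
\[ \mathcal B\otimes L(\om_1+\om_k)\to L(\om_{k-1}) \]
that sends $\beta'\otimes v\otimes\pi$ to the contraction of $\pi$ with
$\beta'(v,\cdot)$. Its image contains $\Lambda^{k-1}\Pi$ for general $\Pi$, so
it is onto. Hence $\ell(\om_1+\om_k)\le\ell(\om_{k-1})+4\le8$.

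Finally, let $\om$ be a spin or half-spin weight. Let $\mathcal U_2$ be the
space of elements of degree at most $2$ in $\mathcal U(\f k)$; its types are at
most $4$. The space $\Pi_0+\sh^2\Pi_0$ contains $u_1,\dots,u_{2n}$. If $N$ is
odd, then $\sh u_N$ is a nonzero multiple of one of these vectors, so $\sh\Pi_0$
is not orthogonal to $u_N$. Thus $\mathcal U_2\Pi_0=E$. The same then holds for
a general maximal isotropic subspace $\Pi$, in either family when $N$ is even.

Let $s\in L(\om)$ be the pure spinor of $\Pi$. For $v\in\Pi$ we have
$v\otimes s\in L(\om_1+\om)$. Clifford multiplication,
$A\otimes v\otimes s\mapsto(Av)\cdot s$, defines a $\f k$-map from
$\mathcal U_2\otimes L(\om_1+\om)$ to a spin or half-spin module. Its image
contains $E\cdot s$ for a general pure spinor $s$, so it is onto. Proposition
\ref{prop_spin} now gives $\ell(\om_1+\om)\le5+4=9$.
\end{proof}

\section{Example: $G_2$}\label{sec_G2}

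Up to conjugacy, $G_2$ has four $\f{sl}_2$-subalgebras. Part (A) gives the
constant for each of them from the Jordan blocks on the two fundamental modules.
\[
\begin{array}{l|l|l|c}
\f k & L(\om_1) & L(\om_2) & b(\f k,G_2)\\ \hline
\text{long root} & 2^2,1^3 & 3,2^4,1^3 & 1\\
\text{short root} & 3,2^2 & 4^2,3,1^3 & 2\\
\text{subregular} & 3^2,1 & 5,3^3 & 3\\
\text{principal} & 7 & 11,3 & 7
\end{array}
\]
In the second row we have also used Proposition \ref{prop_linear}(2) with $a=1$.
The last row agrees with the computation in \cite[Section 5]{WZ}.

\begin{rem*}
The weights $2\om_i$ matter in (A) only when $\max_id(\om_i)=2$, but they cannot
be omitted. Let $\f k\subseteq\f{sl}_6$ act on $\bbC^6$ as $V_1\oplus V_3$. Then
the numbers $d(\om_i)$ are $2,1,2,1,2$, while $d(2\om_1)=3$.
\end{rem*}

\section{Tables of multiplicities.}\label{sec_tables}

Let $\f k$ be principal and let $m=\la(\sh)$ be the highest type in $L(\la)$. By
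Weyl's character formula, for $2i\le m$ the multiplicity of $V_{m-2i}$ is the
coefficient of $q^i$ in
\[ (1-q)\prod_{\alpha>0}
\frac{1-q^{(\la+\rho,\alpha^\vee)}}{1-q^{(\rho,\alpha^\vee)}} . \]
All numbers in this section are obtained by expanding this polynomial.

For $\Lambda_0^kV_{2n-1}$ (Lemma \ref{lem_sp}) we have $m=k(2n-k)$, and the
polynomial is
\[ (1-q^{2n+2-2k})\prod_{j=2}^k\frac{1-q^{2n+1-k+j}}{1-q^j}. \]
The multiplicities of $V_3$ are as follows.
\[
\begin{array}{c|ccc}
 & n=k & n=k+1 & n=k+2\\ \hline
k=5 & 0 & 1 & 2\\
k=7 & 1 & 6 & 11\\
k=9 & 8 & 27 & 64
\end{array}
\]
For $n=k=5$, each of $V_1$ and $V_5$ occurs once.

For $\Sigma_n$ (Lemma \ref{lem_spin}) we have $m=n(n+1)/2$, and the polynomial
is $(1-q)\prod_{i=1}^n(1+q^i)$. The next table gives the multiplicity of $V_3$
when $m$ is odd, and of $V_4$ when $m$ is even.
\[
\begin{array}{c|rrrrrrrrrr}
n & 1&2&3&4&5&6&7&8&9&10\\
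  & 0&1&0&1&0&1&1&0&1&0\\ \hline
n & 11&12&13&14&15&16&17&18&19&20\\
  & 1&1&1&3&4&9&11&17&32&47\\ \hline
n & 21&22&23&24&25&26&27&28&29&30\\
  & 66&101&211&350&471&808&1698&2922&4012&6926
\end{array}
\]
For $n=1,3,5,8,10$, the summands of type at most $6$ add up to $V_1$,
$V_0\oplus V_6$, $V_5$, $V_0\oplus V_6$ and $V_1\oplus V_5$ respectively.

For the $E_7$-module $L(\om_2)$ (Proposition \ref{prop_exc}) we have $m=49$, and
the polynomial is
\[ (1-q^{19})(1+q^3+q^6+\dots+q^{15})(1+q^4)(1+q^5)(1+q^7). \]
The coefficients of $q^{24}$ and $q^{22}$ are both $1$. So $V_1$ and $V_5$ each
occur once.

\end{document}
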